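\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Vect}{\operatorname{Vect}}
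\newcommand{\ord}{\operatorname{ord}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{A short proof of noetherianity for representations of outer automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Pol and Strickland that contravariant functors from finite abelian $p$-groups and surjections to vector spaces form a locally noetherian category. The idea is to record a homomorphism, together with the invariant factors of its source, as a single word in a finite alphabet. The argument works over any field and for any family of abelian groups involving finitely many primes. Finally, we determine all families of finite abelian groups for which noetherianity holds, and we recover the associated stability results.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

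\section{Introduction}

In this paper we revisit the main finiteness theorem of Pol and Strickland~\cite{PS}, which concerns compatible systems of representations of outer automorphism groups. We will deduce it from two classical facts: the invariant factor decomposition of a finite abelian group, and Higman's lemma for a finite alphabet. A proof of the latter is included.

\subsection*{The setting}
Let $k$ be a field. We write $\G$ for the category whose objects are the finite groups and whose morphisms are the surjective homomorphisms taken up to conjugacy, so that $\G(G,G)=\Out(G)$. A \emph{family} is a full subcategory $\U$ of $\G$ that is closed under isomorphism. It determines an abelian category
\[ \A\U=[\U^{\op},\Vect_k], \]
which is generated by the functors $e_G=k[\G(-,G)]$ with $G\in\U$. One calls $\A\U$ \emph{locally noetherian} if each of these generators has only finitely generated subobjects.

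A \emph{multiplicative global family} contains the trivial group and is closed under subgroups, quotients and finite products. For a prime $p$, the following families will appear:
\begin{itemize}
 \item $\Z[p^\infty]$, the finite abelian $p$-groups;
 \item $\Z[p^n]$, the finite abelian groups of exponent dividing $p^n$;
 \item $\F[p^n]$, the groups isomorphic to $(\ZZ/p^n)^r$ for some $r\geq 0$;
 \item $\C[p^\infty]$, the cyclic $p$-groups.
\end{itemize}

\subsection*{Noetherian condition}
Our goal is the following result, proved for $k$ of characteristic zero in~\cite[Section 13]{PS}.

\begin{thm}[Pol--Strickland]\label{thm-main}
Let $p$ be a prime and $\U$ a family.
\begin{itemize}
 \item[(a)] If $\U$ is a multiplicative global family of abelian $p$-groups, then $\U=\Z[p^n]$ with $0\leq n\leq\infty$, and $\A\U$ is locally noetherian.
 \item[(b)] The category $\A\C[p^\infty]$ is locally noetherian.
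 \item[(c)] If the trivial group and cyclic groups of infinitely many prime orders belong to $\U$, as happens for $\U=\G$, then $\A\U$ is not locally noetherian.
\end{itemize}
\end{thm}

Part (c) is elementary. We obtain (a) and (b) together from a stronger statement, which requires no closure properties of $\U$. Given a set $S$ of primes, an \emph{$S$-group} is a finite group whose order has all its prime factors in $S$.

\begin{thm}\label{thm-S}
Let $S$ be a finite set of primes and $\U$ any family of abelian $S$-groups. For every finite abelian group $G$, in $\U$ or not, all subobjects of $e_G\in\A\U$ are finitely generated.
\end{thm}

The difficulty is that the cyclic summands of the groups in $\U$ may have unbounded order. A homomorphism $f\colon A\to G$ is described by its values on a basis of $A$, but the orders of the basis elements must be remembered as well. We list the basis so that each order divides the next, and we write a letter $p$ whenever the order gains a factor of $p$. For instance, the homomorphism $\ZZ/p\oplus\ZZ/p^3\to G$ with values $g_1,g_2$ becomes
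\[ p\;g_1\;p\;p\;g_2. \]
The order of a basis element is now the product of the primes to its left. Inserting a prime therefore enlarges the later summands. Repeating an earlier value adds a new summand, which is automatically large enough to map onto the earlier one. Both operations correspond to surjections of groups, and this lets us apply Higman's lemma directly. The full argument for Theorems~\ref{thm-main} and~\ref{thm-S} is in Sections~\ref{sec-prelim}--\ref{sec-noetherian}.

The remaining two sections contain consequences and are not needed for that argument. The first is a classification.

\begin{thm}\label{thm-classification}
For a family $\U$ of finite abelian groups, the following are equivalent:
\begin{itemize}
 \item[(a)] $\A\U$ is locally noetherian.
 \item[(b)] Whenever $G,A_0,A_1,\dotsc$ lie in $\U$ and every $A_n$ surjects onto $G$, there are $m<n$ such that $A_n$ surjects onto $A_m$.
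\end{itemize}
\end{thm}

\subsection*{Representation stability}
Theorem~\ref{thm-S} also gives quick access to the stability theorem of~\cite[Section 14]{PS}. For a finite abelian group $B$, let $N(B,d)$ be the set of subgroups of index at most $d$, ordered by reverse inclusion.

\begin{thm}[Pol--Strickland]\label{thm-stability}
Let $X\in\A\Z[p^\infty]$ be finitely generated.
\begin{itemize}
 \item[(a)] There exists $d$ such that $\varinjlim_{H\in N(B,d)}X(B/H)\to X(B)$ is an isomorphism for all $B\in\Z[p^\infty]$.
 \item[(b)] Let $\U$ be $\C[p^\infty]$ or $\F[p^n]$ with $n\geq 1$. There exists $r$ such that, for all $A,B\in\U$ with $|B|\geq|A|\geq r$, the maps $\alpha^*\colon X(A)\to X(B)$ with $\alpha\in\U(B,A)$ are injective and their images span $X(B)$.
\end{itemize}
\end{thm}

\subsection*{Related work}
The closest earlier argument is that of~\cite[Section 13]{PS}, and we know of no other proof for $\Z[p^\infty]$. It introduces an auxiliary category of totally ordered sets weighted by $\NN$, and shows that this is Gr\"obner using Higman's lemma for the infinite ordered alphabet $\NN^2$. It then verifies a finiteness condition for a functor to abelian $p$-groups and applies the criterion of Sam--Snowden~\cite{SS}. Cyclic groups are treated separately, by a criterion of Gan--Li~\cite{GL}. We keep from~\cite{PS} the use of surjections that send basis elements to basis elements. The auxiliary category, the order theory of infinite alphabets, the change of category and the two criteria are no longer needed.

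Cancelling leading terms in a functor category is an idea of Richter~\cite{Richter}, Sam--Snowden~\cite{SS} and Putman--Sam~\cite{PutmanSam}; see Krause~\cite{Krause} for an exposition, and Ai--Shi~\cite{AS} for a recent variant that, like ours, only keeps track of comparisons with the leading term. The lexicographic order and the special role of first occurrences come from the treatment of ordered surjections in~\cite[Section 8]{SS}, and marking first occurrences is a familiar way of applying Higman's lemma. The cases $\F[p^n]$ of Theorem~\ref{thm-S} go back to~\cite{SS,PutmanSam}. What we add is the sorting of the basis and the encoding of its orders by letters. As far as we know, this encoding, Theorem~\ref{thm-S} in the stated generality, and Theorem~\ref{thm-classification} are new.

\section{Preliminaries}\label{sec-prelim}

We begin by fixing terminology and recalling the one combinatorial result that we use.

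\begin{definition}
Let $X\in\A\U$. The subobject \emph{generated} by elements $x_i\in X(A_i)$ has as its value at $B$ the span of all $\alpha^*x_i$ with $\alpha\in\U(B,A_i)$. We call $X$ \emph{finitely generated} if finitely many elements generate it, and \emph{noetherian} if all its subobjects are finitely generated.
\end{definition}

\begin{remark}\label{rem-standard}
As for modules, being noetherian is equivalent to the ascending chain condition on subobjects, and it passes to quotients and finite direct sums. By the Yoneda lemma, the finitely generated objects are the quotients of finite sums of objects $e_G$ with $G\in\U$. If $A$ and $G$ are abelian, then $e_G(A)$ has as a basis the surjective homomorphisms $f\colon A\to G$, and $\alpha^*f=f\alpha$.
\end{remark}

For words $u$ and $v$, we write $u\preceq v$ if $u$ can be obtained from $v$ by deleting letters. The next lemma is due to Higman~\cite{Higman}, and the proof is that of Nash-Williams~\cite{NW}.

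\begin{lemma}\label{lem-higman}
For any infinite sequence $w_0,w_1,\dotsc$ of words in a finite alphabet, there are $m<n$ with $w_m\preceq w_n$.
\end{lemma}
\begin{proof}
Call a sequence \emph{bad} if it is a counterexample, and suppose that one exists. Choose $w_n$ recursively to be a shortest word such that $w_0,\dotsc,w_n$ begins a bad sequence. The resulting sequence is bad, so none of its words is empty. There are therefore a letter $c$ and indices $n_0<n_1<\dotsb$ such that $w_{n_i}=cv_i$ for some words $v_i$. The sequence
\[ w_0,\dotsc,w_{n_0-1},v_0,v_1,\dotsc \]
is again bad, because $w_m\preceq v_i$ implies $w_m\preceq w_{n_i}$, and $v_i\preceq v_j$ implies $w_{n_i}\preceq w_{n_j}$. As $v_0$ is shorter than $w_{n_0}$, this contradicts the choice of $w_{n_0}$.
\end{proof}

\section{Homomorphisms as words}\label{sec-words}

In this section we attach a word to each homomorphism and show that comparable words give surjections. Fix a finite set $S$ of primes, a finite abelian group $G$, and an arbitrary total order on the set $G$.

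\begin{definition}\label{def-sorted}
A \emph{sorted basis} of a finite abelian group $A$ is a list $a_1,\dotsc,a_r$ such that
\[ A=\langle a_1\rangle\oplus\dotsb\oplus\langle a_r\rangle
   \qquad\text{and}\qquad
   \ord(a_1)\mid\ord(a_2)\mid\dotsb\mid\ord(a_r). \]
Such a list exists by the invariant factor decomposition. It determines a total order on the finite set $\Hom(A,G)$: we put $h<f$ if $h(a_i)<f(a_i)$ for the first $i$ with $h(a_i)\neq f(a_i)$.
\end{definition}

\begin{construction}\label{con-word}
Let $A$ be an abelian $S$-group with sorted basis $a_1,\dotsc,a_r$, and let $f\colon A\to G$ be a homomorphism. Write $f(a_1),\dotsc,f(a_r)$ in a row, and underline the first occurrence of each value. We call these the \emph{group letters}. Immediately before the $i$-th group letter, insert the prime factors of $\ord(a_i)/\ord(a_{i-1})$, with multiplicity and in increasing order, where $a_0=0$. The result is a word $w(f)$ in the finite alphabet $S\sqcup G\sqcup\underline{G}$, where $\underline{G}$ is a second copy of $G$. By construction,
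\begin{equation}\label{eq-order}
 \ord(a_i)=\text{the product of the primes to the left of the $i$-th group letter}.
\end{equation}
\end{construction}

\begin{proposition}\label{prop-key}
For $n\geq 0$, let $A_n$ be an abelian $S$-group with a sorted basis, and let $f_n\colon A_n\to G$ be a homomorphism. Then there are $m<n$ and a surjective homomorphism $\phi\colon A_n\to A_m$ such that
\begin{equation}\label{eq-key}
 f_m\phi=f_n \qquad\text{and}\qquad h\phi<f_n \ \text{ for all } h<f_m.
\end{equation}
\end{proposition}
\begin{proof}
Infinitely many of the words $w(f_n)$ have the same set of underlined letters. By Lemma~\ref{lem-higman}, two of these satisfy $w(f_m)\preceq w(f_n)$ with $m<n$. Let $(a_i)$ and $(b_j)$ be the sorted bases of $A_m$ and $A_n$, and fix an embedding of $w(f_m)$ as a subword of $w(f_n)$. It sends the $i$-th group letter to the $\iota(i)$-th group letter, for some strictly increasing function $\iota$. It also sends the primes to the left of the former injectively to equal primes to the left of the latter. By~\eqref{eq-order}, we thus have
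\[ f_m(a_i)=f_n(b_{\iota(i)}) \qquad\text{and}\qquad \ord(a_i)\mid\ord(b_{\iota(i)}). \]

Each underlined letter of $w(f_n)$ occurs exactly once in both words, so it lies in the image of the embedding. Applying this to the first occurrence of the value $f_n(b_j)$, we see that for every $j$ there exists $i$ with
\[ \iota(i)\leq j \qquad\text{and}\qquad f_m(a_i)=f_n(b_j). \]
Let $\rho(j)$ be the largest such $i$, and note that $\rho(\iota(i))=i$. Because the basis $(b_j)$ is sorted, we have
\[ \ord(a_{\rho(j)})\mid\ord(b_{\iota(\rho(j))})\mid\ord(b_j). \]
Hence there is a homomorphism $\phi\colon A_n\to A_m$ with $\phi(b_j)=a_{\rho(j)}$. It satisfies $f_m\phi=f_n$, and it is surjective since $\phi(b_{\iota(i)})=a_i$.

Finally, suppose that $h<f_m$, with the first difference at $a_i$. If $j<\iota(i)$, then $\iota(\rho(j))<\iota(i)$ and so $\rho(j)<i$. Thus $h\phi$ agrees with $f_m\phi=f_n$ on these $b_j$. On $b_{\iota(i)}$ the two maps take the values $h(a_i)<f_m(a_i)$, so $h\phi<f_n$.
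\end{proof}

\begin{example}
Let $g_1,g_2\in G$ be distinct elements of order $p$. Take $f\colon\ZZ/p\oplus\ZZ/p^3\to G$ with values $g_1,g_2$, and $f'\colon(\ZZ/p^2)^2\oplus(\ZZ/p^4)^2\to G$ with values $g_1,g_1,g_2,g_1$. Then
\[ w(f)=p\;\underline{g_1}\;p\;p\;\underline{g_2}
   \quad\preceq\quad
   p\;p\;\underline{g_1}\;g_1\;p\;p\;\underline{g_2}\;g_1=w(f'). \]
The surjection constructed above sends $b_1,b_2,b_4$ to $a_1$ and $b_3$ to $a_2$.
\end{example}

\section{Locally noetherian categories}\label{sec-noetherian}

We can now prove the first two theorems of the introduction. Once $\Hom(A,G)$ has been ordered, the \emph{leading term} of a nonzero element of $e_G(A)$ means the largest homomorphism that occurs in it with nonzero coefficient.

\begin{proof}[Proof of Theorem~\ref{thm-S}]
Suppose that $X\leq e_G$ is not finitely generated. We choose elements $x_n\in X(A_n)$ recursively. Let $X_n$ be the subobject generated by $x_0,\dotsc,x_{n-1}$. Pick $A_n\in\U$ with $X_n(A_n)\neq X(A_n)$, and give it a sorted basis. Then pick $x_n\in X(A_n)\setminus X_n(A_n)$ whose leading term $f_n$ is as small as possible, and scale it so that $f_n$ has coefficient $1$.

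Take $m<n$ and $\phi$ as in Proposition~\ref{prop-key}. The element $\phi^*x_m$ lies in $X_n(A_n)$, and by~\eqref{eq-key} it is $f_n$ plus a linear combination of smaller terms. Therefore $x_n-\phi^*x_m$ lies in $X(A_n)\setminus X_n(A_n)$ and has leading term smaller than $f_n$. This contradicts the choice of $x_n$.
\end{proof}

For the negative statement we use the following observation, which applies to any family.

\begin{lemma}\label{lem-obstruction}
Suppose that $G,A_0,A_1,\dotsc\in\U$, that every $A_n$ surjects onto $G$, and that $A_n$ does not surject onto $A_m$ for any $m<n$. Then $e_G$ is not noetherian.
\end{lemma}
\begin{proof}
Let $X_n\leq e_G$ be generated by $e_G(A_0),\dotsc,e_G(A_{n-1})$. Then $X_n(A_n)=0$, whereas $X_{n+1}(A_n)=e_G(A_n)\neq 0$. Thus the chain $X_0\leq X_1\leq\dotsb$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The noetherianity claims in (a) and (b) follow from Theorem~\ref{thm-S} with $S=\{p\}$. To identify the families in (a), let $p^n$ be the supremum of the exponents of the groups in $\U$, so that $\U\subseteq\Z[p^n]$. For each finite $m\leq n$, the group $\ZZ/p^m$ is a subgroup of a member of $\U$ and so lies in $\U$. Closure under products then gives $\U=\Z[p^n]$. For (c), apply Lemma~\ref{lem-obstruction} with $G$ trivial and with the $A_n$ cyclic of distinct prime orders.
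\end{proof}

\section{Arbitrary families of abelian groups}

In this section we show that Lemma~\ref{lem-obstruction} describes the only obstruction for abelian groups.

\begin{proof}[Proof of Theorem~\ref{thm-classification}]
Lemma~\ref{lem-obstruction} shows that (a) implies (b). Conversely, assume (b), fix $G\in\U$, and let $S$ be the set of primes dividing $|G|$. Each $A\in\U$ splits canonically as $A'\oplus A''$, where $A'$ is an $S$-group and $|A''|$ is prime to $|G|$. Then $\Hom(A,G)=\Hom(A',G)$, and we order this set using a sorted basis of $A'$.

Given a subobject of $e_G$ that is not finitely generated, choose $A_n$, $x_n$ and $f_n$ as in the proof of Theorem~\ref{thm-S}, using these orders. To reach the same contradiction, we only need $m<n$ and a surjection $\phi\colon A_n\to A_m$ satisfying~\eqref{eq-key}.

Colour each pair $m<n$ according to whether $A_n$ surjects onto $A_m$. By Ramsey's theorem there is an infinite set $I\subseteq\NN$ whose pairs all have the same colour. The maps $f_n$ are surjective, so (b) shows that $A_n$ surjects onto $A_m$ for all $m<n$ in $I$. Applying Proposition~\ref{prop-key} to the maps $f_n|_{A'_n}$ with $n\in I$, we obtain $m<n$ in $I$ and a surjection $\phi'\colon A'_n\to A'_m$ satisfying~\eqref{eq-key}. Any surjection $A_n\to A_m$ restricts to a surjection $\phi''\colon A''_n\to A''_m$, and $\phi=\phi'\oplus\phi''$ is as required.
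\end{proof}

\begin{remark}
If a family $\U$ of abelian groups is closed under quotients, the criterion is simpler: $\A\U$ is locally noetherian exactly when only finitely many primes divide the orders of groups in $\U$. This follows from Theorems~\ref{thm-S} and~\ref{thm-main}(c).
\end{remark}

\section{Representation stability}

We finish by deducing Theorem~\ref{thm-stability}. The arguments are the standard ones (compare~\cite[Section 5]{GL} and~\cite[Section 14]{PS}). The one change is that Theorem~\ref{thm-S} applies directly to restrictions, because it allows $G\notin\U$.

\begin{lemma}\label{lem-factor}
Let $\U$ be $\C[p^\infty]$ or $\F[p^n]$. If $\beta\colon B\to C$ and $\gamma\colon A\to C$ are morphisms in $\U$ with $|B|\geq|A|$, then $\beta=\gamma\alpha$ for some $\alpha\in\U(B,A)$.
\end{lemma}
\begin{proof}
Any two surjections $B\to C$ differ by an automorphism of $B$. For cyclic groups, this holds because a generator of $C$ lifts to a generator of $B$ along either surjection. For free $\ZZ/p^n$-modules, it holds because both surjections split and have free kernels of the same rank. Now choose any surjection $\alpha_0\colon B\to A$. Then $\beta=\gamma\alpha_0\theta$ for some automorphism $\theta$ of $B$, and we take $\alpha=\alpha_0\theta$.
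\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stability}]
For (a), Theorem~\ref{thm-S} gives an exact sequence $P_1\to P_0\to X\to 0$ in which $P_0$ and $P_1$ are finite sums of objects $e_G$. Let $d$ bound the orders of the groups $G$ that occur. The source and target of the map in (a) are right exact in $X$, so it suffices to treat $X=e_G$ with $|G|\leq d$. A surjection $f\colon B\to G$ comes from $e_G(B/H)$ exactly when $H\leq\ker(f)$. Since $\ker(f)\in N(B,d)$, at least one such copy of $f$ occurs, and the colimit identifies all of them with the copy at $H=\ker(f)$. This proves (a).

For (b), let $Y$ be the restriction of $X$ to $\U$. It is a quotient of a finite sum of objects $e_G$ with $G\in\Z[p^\infty]$, so it is noetherian by Theorem~\ref{thm-S}. In particular, it has finitely many generators $y_i\in Y(C_i)$. Suppose that $|B|\geq|A|\geq|C_i|$ for all $i$, and choose surjections $A\to C_i$. By Lemma~\ref{lem-factor}, every surjection $B\to C_i$ factors through $A$. Hence the images of $Y(A)$ span $Y(B)$.

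Next, let $K\leq Y$ be generated by the kernels of all the maps $\alpha^*$. As $Y$ is noetherian, $K$ is generated by finitely many elements $z_j\in Y(D_j)$, each satisfying $\gamma_j^*z_j=0$ for some $\gamma_j\colon E_j\to D_j$ in $\U$. If $|A|\geq|E_j|$ for all $j$, then every surjection $A\to D_j$ factors through $\gamma_j$ by Lemma~\ref{lem-factor}, so $K(A)=0$. This says that every map $\alpha^*$ with source $Y(A)$ is injective. It remains to choose $r$ at least as large as all the $|C_i|$ and $|E_j|$.
\end{proof}

\end{document}
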